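\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\tce}{\widetilde{\mathcal{E}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\II}{I\!I}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\tr}{tr}

\title[GJMS energies by linearisation]{Tractor coupled GJMS energies
by linearisation at a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen and Gover obtain a higher Willmore energy for even-dimensional
submanifolds of conformally flat manifolds by applying the critical GJMS
operator to the normal tractor projector. We give a short proof of their
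theorem, for every even dimension $m$ and every codimension, and find that
the leading term of the gradient is exactly $-4\Delta_\perp^{m/2}H$. The
proof rests on one use of the Leibniz rule in flat space. It needs neither
$Q$-operators nor the tractor structure equations. Their theorem on a second
energy in dimension four follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Two properties single out the Willmore energy
\[
  \int_\Sigma |H|^2\,dv
\]
of a closed surface in Euclidean space \cite{Wi}. It is conformally
invariant, and its gradient has the linear leading term $\Delta_\perp H$.
Here $H$ is the mean curvature vector and $\Delta_\perp$ is the Laplacian of
the normal bundle. An analogue for submanifolds of even dimension $m$ should
keep both properties. Accordingly, a conformally invariant energy is said to
be of \emph{Willmore-type} if its gradient with respect to variations of the
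immersion has the form
\begin{equation}\label{Wtype}
  \cG=c\,\Delta_\perp^{m/2}H+\cR ,
\end{equation}
where $c$ is a non-zero constant and $\cR$ is of lower order, that is, $\cR$
depends on at most $m+1$ derivatives of the immersion.

For four-dimensional hypersurfaces such energies were found by Guven
\cite{Gu} and Vyatkin \cite{V}. In higher dimensions they arise
holographically, from the singular Yamabe problem \cite{GW-LN,Gr} and from
minimal submanifolds of Poincar\'e--Einstein spaces \cite{GrWi,GR,Z}. A more
direct approach is to apply a conformal power of the Laplacian to the normal
tractor of a hypersurface. Gover and Waldron \cite{GW} did this with an
extrinsically coupled operator; see also \cite{BGW}. Martino \cite{Ma} used
the Paneitz operator for hypersurfaces in $\R^5$. Allen and Gover \cite{AG}
then treated all even dimensions and all codimensions, for conformally flat
ambient manifolds, using the intrinsic operators of \cite{GJMS}.

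Our purpose is to give a simpler proof of the two theorems of \cite{AG}.
Section~\ref{prelim} collects the definitions and standard facts that we use,
and the proofs are in Section~\ref{energies}. We state the theorems with the
additional information that the method provides.

\begin{thm}\label{main}
Let $\Sigma^m\to M^n$ be an immersion of a closed manifold of even dimension
$m\geq 2$ into a conformally flat Riemannian manifold, with $n>m$. Write $N$
for the normal tractor projector, and $P^\nabla_m$ for the critical GJMS
operator of $\Sigma$ coupled to the ambient tractor connection. Then the GJMS
energy
\[
  \tce:=\int_\Sigma N^A_B\,P_m^\nabla N^B_A\,dv
\]
is conformally invariant and of Willmore-type, with $c=-4$. Moreover, when
the ambient metric is flat, $\cR$ is a polynomial in the second fundamental
form and its first $m-2$ covariant derivatives, and all its terms are at
least cubic.
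\end{thm}

\noindent In \cite{AG} the leading term is extracted on the curved
submanifold. The operator $P^\nabla_m$ is factored through a $Q$-operator of
Branson and Gover \cite{BG}, and the energy is rewritten in terms of the
tractor second fundamental form and a second tractor connection. The tractor
Codazzi equation is then applied, and the top order terms in three tractor
slots are followed through an induction.

We avoid these steps by looking only at small graphs over a plane. The first
variation of $N$ there is given by an explicit vector-valued function $Tu$ of
the height function $u$, and the Leibniz rule yields the exact identity
\begin{equation}\label{keyintro}
  \Delta^{m/2}\,Tu=-\tfrac1m\,(\Delta^{m/2+1}u)\,X ,
\end{equation}
where $X$ is the canonical tractor. Since $\langle Tu,X\rangle=u$, this gives
the second variation of the energy at once. Scaling then forces all other
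terms of the gradient to be of lower order.

\begin{thm}\label{second}
In the setting of Theorem~\ref{main}, let $m=4$. Let $\LL$ be the tractor
second fundamental form, $\check\nabla$ the normal-coupled checked tractor
connection, $p_{ij}$ the Schouten tensor of $\Sigma$, and $\jmath$ its trace.
Then the $Q$-operator energy
\[
  \ce:=\int_\Sigma\Big(\langle\check\nabla^i\LL_i,\check\nabla^j\LL_j\rangle
  -4p^{ij}\langle\LL_i,\LL_j\rangle
  +2\jmath\,\langle\LL^j,\LL_j\rangle\Big)\,dv
\]
is conformally invariant and of Willmore-type, with $c=-2$.
\end{thm}

\noindent Here the angle brackets denote contraction of both tractor indices.
As in \cite{AG}, we compare $\ce$ with $\tce$. We derive the comparison from
the equation $N^2=N$, and use it also to obtain the invariance of $\ce$.

Several ingredients come from earlier work. The argument for the invariance
of $\tce$, by parallel frames, is that of \cite{AG}. The description of the
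normal tractor as a conformal Gauss map is explained for hypersurfaces in
\cite{Ma}. The operator $T$ is a multiple of the Thomas $D$-operator of
\cite{BEG}, and \eqref{keyintro} belongs to a known family of identities
relating that operator to powers of the Laplacian; see \cite[Section~2]{GP}.
The same cancellation can be read off, modulo lower order terms, from the
induction in \cite{AG}, although it is not used there. Second variations of
the holographic energies are studied in \cite{GR,Ta}, and counting weights is
a standard device for scale-invariant energies; see for example \cite{La}.
What is new here is the reduction of the theorems to \eqref{keyintro}. No
result of \cite{AG} is assumed.

\section{Notation and preliminaries}\label{prelim}

\subsection{Conventions for submanifolds and energies}

Throughout, $m=2k$ and $(M^n,g)$ is locally conformally flat. Indices $a,b$
refer to $M$ and indices $i,j$ to $\Sigma$. We write $\II$ for the second
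fundamental form and $H=\frac1m\tr\II$. The Levi-Civita connection of
$\Sigma$, coupled to the normal connection, is $D$, and
$\Delta_\perp=D^iD_i$ on normal fields.

A scalar $f$ on $\Sigma$ is \emph{natural} if it is a universal smooth
function of finite jets of the immersion and of $g$, and is unchanged by
reparametrisations and local isometries. The \emph{gradient} of $\int f\,dv$
is the normal field $\cG$ such that
\[
  \frac{d}{ds}\Big|_{s=0}\int f\,dv=\int g(\cG,V)\,dv
\]
for every compactly supported variation, where $V$ is the variation field.
It is found by integrating by parts, so it too is a smooth function of finite
jets, and it is equivariant under isometries.

\subsection{The tractor bundle}

We recall the following from \cite{BEG}, using a metric $g$ to trivialise all
density bundles. A standard tractor is written $\sigma Y+\mu^aZ_a+\rho X$,
and its squared length in the tractor metric $\langle\cdot,\cdot\rangle$ is
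$|\mu|^2+2\sigma\rho$. The tractor connection is given by
\[
  \nabla_aX=Z_a,\qquad \nabla_aZ_b=-g_{ab}Y-\mathsf P_{ab}X,\qquad
  \nabla_aY=\mathsf P_a{}^bZ_b ,
\]
where $\mathsf P$ is the Schouten tensor. The bundle, its metric and its
connection depend only on the conformal class of $g$.

On Euclidean space we have $\mathsf P=0$, and the equations
\begin{equation}\label{frame}
  X=X_0+x^ae_a-\tfrac12|x|^2\,Y,\qquad Z_a=e_a-x_aY
\end{equation}
define a parallel frame $X_0,e_1,\dots,e_n,Y$. The $e_a$ are orthonormal, and
orthogonal to $X_0$ and $Y$. In this frame tractors are functions with values
in a fixed Minkowski space, and $\nabla$ is ordinary differentiation. In
particular, the tractor bundle of $M$ has a parallel frame near every point.

\subsection{The normal tractor projector}

If $\nu_\alpha$ is an orthonormal frame of the normal bundle, then the
tractors
\begin{equation}\label{normal}
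  n_\alpha:=\nu_\alpha^aZ_a+g(H,\nu_\alpha)X
\end{equation}
are orthonormal. Their span, the \emph{normal tractor bundle}, is conformally
invariant \cite{BEG,CGS}. Hence so is the orthogonal projector onto it,
\[
  N=\sum_\alpha n_\alpha\otimes n_\alpha ,
\]
where $v\otimes w$ denotes the endomorphism $v\langle w,\cdot\rangle$.

The remaining definitions are needed only for Theorem~\ref{second}. Put
$\Pi=1-N$. The tractor second fundamental form and the normal-coupled checked
connection are
\[
  \LL_j:=(\nabla_j\Pi)\Pi,\qquad
  \check\nabla_jU:=\Pi\nabla_j(\Pi U)+N\nabla_j(NU).
\]
Both $\nabla$ and $\check\nabla$ are coupled to $D$ on tensor indices. For
tractor endomorphisms, $\langle A,B\rangle=\tr(A^*B)$, where $A^*$ is the
adjoint in the tractor metric.

\subsection{The critical GJMS operator}

On Riemannian $m$-manifolds there is a natural linear differential operator
$P_m$ on functions with these properties \cite{GJMS,Br}:
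\begin{enumerate}
\item[(i)] multiplying the metric by $e^{2\Up}$ changes $P_m$ to
  $e^{-m\Up}P_m$;
\item[(ii)] $P_m1=0$;
\item[(iii)] $P_m=\Delta^k$ for a flat metric, where $\Delta=D^iD_i$.
\end{enumerate}
Nothing else about $P_m$ is used for Theorem~\ref{main}. For
Theorem~\ref{second} we also use the formula for the Paneitz operator,
\begin{equation}\label{paneitz}
  P_4=\Delta^2+D^i\,(4p_{ij}-2\jmath\,g_{ij})\,D^j .
\end{equation}
The coupled operator $P^\nabla_m$ is obtained by replacing $D$ with $\nabla$
in a formula for $P_m$.

\section{The energies and their gradients}\label{energies}

\subsection{Invariance of the GJMS energy}

\begin{prop}\label{inv}
The measure $\tr(N\,P^\nabla_mN)\,dv$, and hence $\tce$, is conformally
invariant.
\end{prop}

\begin{proof}
Choose a local parallel tractor frame. It remains parallel when $g$ is
rescaled. In this frame $N$ is a matrix of functions which do not depend on
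the scale, and $P^\nabla_m$ acts by applying $P_m$ to each entry. Multiplying
$g$ by $e^{2\Up}$ multiplies $dv$ by $e^{m\Up}$, so the claim follows
from (i).
\end{proof}

\subsection{Comparison with the $Q$-operator energy}

This subsection is not needed for Theorem~\ref{main}. Put
$K:=(\nabla_jN)(\nabla^jN)$.

\begin{prop}\label{compare}
If $m=4$, then $\tce=2\ce+4\int_\Sigma\tr(K^2)\,dv$.
\end{prop}

\begin{proof}
Write $\Delta=\nabla^j\nabla_j$. By \eqref{paneitz} and integration by parts,
\begin{equation}\label{byparts}
  \tce=\int_\Sigma\Big(\tr\big((\Delta N)^2\big)
  +(2\jmath\,g^{ij}-4p^{ij})\tr\big((\nabla_iN)(\nabla_jN)\big)\Big)\,dv .
\end{equation}
We split endomorphisms into blocks using $N$ and $\Pi$. Differentiating
$N^2=N$ gives
\begin{equation}\label{proj}
  N\nabla_jN=(\nabla_jN)\Pi=-\LL_j .
\end{equation}
So $\nabla_jN=-\LL_j-\LL_j^*$ is off-diagonal, $K$ is block diagonal, and
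\[
  \tr\big((\nabla_iN)(\nabla_jN)\big)=2\langle\LL_i,\LL_j\rangle .
\]
Put $B:=\check\nabla^j\LL_j$. Since $\LL_j=N\LL_j\Pi$, the definition of
$\check\nabla$ gives $B=N(\nabla^j\LL_j)\Pi$. The divergence of \eqref{proj}
is
\[
  N\Delta N+K=(\Delta N)\Pi-K=-\nabla^j\LL_j .
\]
This determines the blocks of the self-adjoint endomorphism $\Delta N$:
\[
  \Delta N=-B-B^*+2(\Pi-N)K .
\]
Hence $\tr((\Delta N)^2)=2\langle B,B\rangle+4\tr(K^2)$. Now substitute into
\eqref{byparts}.
\end{proof}

\begin{rem}
The comparison in \cite{AG} uses the opposite sign for $P_4$. After allowing
for this, the quartic term above still differs in sign from the one printed
there. That sign has no bearing on either theorem.
\end{rem}

\subsection{The leading term of the gradient}

From now on $\Delta$ is the Laplacian of $\R^m$. We regard $\R^m$ as the
plane $\R^m\times\{0\}$ in $\R^n$, and restrict the functions \eqref{frame}
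to it. There they satisfy
\begin{equation}\label{flat}
  \partial_iX=Z_i,\qquad \partial_iZ_j=-\delta_{ij}Y,\qquad \partial_iY=0 .
\end{equation}
For a function $u$ on $\R^m$ define
\[
  Tu:=u\,Y+(\partial_iu)\,Z_i-\tfrac1m(\Delta u)\,X ,
\]
with summation over $i=1,\dots,m$.

\begin{lem}\label{key}
We have $\Delta^k\,Tu=-\frac1m(\Delta^{k+1}u)\,X$.
\end{lem}

\begin{proof}
On a product, $\Delta^k$ acts as
$(\Delta'+2\partial_i'\partial_i''+\Delta'')^k$, where the primes indicate
which factor is differentiated. By \eqref{flat}, the expansion stops after one
derivative of $Z_i$ or two derivatives of $X$. Thus
\begin{align*}
  \Delta^k\big((\partial_iu)Z_i\big)
    &=(\partial_i\Delta^ku)Z_i-2k(\Delta^ku)Y,\\
  \Delta^k\big((\Delta u)X\big)
    &=(\Delta^{k+1}u)X+2k(\partial_i\Delta^ku)Z_i
      -k(m+2k-2)(\Delta^ku)Y .
\end{align*}
Since $2k=m$, the coefficient of $(\partial_i\Delta^ku)Z_i$ in $\Delta^kTu$
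is $1-1=0$, and that of $(\Delta^ku)Y$ is $1-m+(m-1)=0$.
\end{proof}

Now let $u=(u^\alpha):\R^m\to\R^{n-m}$ be smooth and compactly supported,
where $\alpha=m+1,\dots,n$. Let $\Sigma_{tu}\subset\R^n$ be the graph of
$tu$, parametrised by $x\in\R^m$. Our integrands vanish outside the support
of $u$, so its energy is defined. The symbol $O(t^r)$ stands for $t^r$ times
a smooth function of $(t,x)$, and so is preserved by differentiation in $x$.

\begin{prop}\label{graph}
The GJMS energy of the graph is
\[
  \tce(\Sigma_{tu})=-\frac{2t^2}{m}\int_{\R^m}u\cdot\Delta^{k+1}u\,dx+O(t^3).
\]
\end{prop}

\begin{proof}
The graph has an orthonormal normal frame and mean curvature given by
\[
  \nu_\alpha=\partial_\alpha-t(\partial_iu^\alpha)\partial_i+O(t^2),\qquad
  H=\tfrac tm\Delta u+O(t^2).
\]
At the point $(x,tu)$ we have $Z_\alpha=e_\alpha-tu^\alpha Y$ by
\eqref{frame}. Therefore \eqref{normal} becomes
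$n_\alpha=e_\alpha-t\,Tu^\alpha+O(t^2)$, and the projector $N_t$ of the graph
satisfies
\[
  A:=N_t-N_0=tS+O(t^2),\qquad
  S:=-\sum_\alpha\big(e_\alpha\otimes Tu^\alpha
     +Tu^\alpha\otimes e_\alpha\big).
\]
The matrix $N_0$ is constant. Also $\tr N_t^2=\tr N_0^2=n-m$, which gives
$\tr(N_0A)=-\frac12\tr A^2$. Using (ii) and then (iii), we find for the
operator $P_m$ of the graph that
\begin{align*}
  \tr(N_t\,P_mN_t)&=\tr(A\,P_mA)-\tfrac12P_m(\tr A^2)\\
  &=t^2\big(\tr(S\,\Delta^kS)-\tfrac12\Delta^k(\tr S^2)\big)+O(t^3).
\end{align*}
We have $dv=(1+O(t))\,dx$, and $\Delta^k(\tr S^2)$ integrates to zero.
Finally, each $Tu^\alpha$ takes values in the span of $X_0,e_1,\dots,e_m,Y$,
which is orthogonal to $e_{m+1},\dots,e_n$. So Lemma~\ref{key} and
$\langle Tu^\alpha,X\rangle=u^\alpha$ give
\[
  \tr(S\,\Delta^kS)=2\sum_\alpha\langle Tu^\alpha,\Delta^kTu^\alpha\rangle
  =-\tfrac2m\,u\cdot\Delta^{k+1}u . \qedhere
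\]
\end{proof}

It remains to pass from small graphs to arbitrary submanifolds. This step
uses no tractors.

\begin{lem}\label{reduce}
Let $F=\int f\,dv$, where $f$ is natural and vanishes on planes in $\R^n$,
and $f\,dv$ is conformally invariant. Suppose that
\begin{equation}\label{hyp}
  F(\Sigma_{tu})=\frac{c\,t^2}{2m}\int_{\R^m}u\cdot\Delta^{k+1}u\,dx+O(t^3)
\end{equation}
for all compactly supported $u$, and let $\cG$ be the gradient of $F$. Then
$\cR:=\cG-c\,\Delta_\perp^kH$ depends on at most $m+1$ derivatives of the
immersion. If $g$ is flat, then $\cR$ is a polynomial in
$\II,D\II,\dots,D^{m-2}\II$ whose terms are all at least cubic.
\end{lem}

\begin{proof}
Suppose first that $g$ is flat. Near a given point, write $\Sigma$ as the
graph of $u$ over its tangent plane, so that $u(0)=0$ and $\partial u(0)=0$.
After a cut-off, $u$ has compact support. Then $\cR(0)=r(u_2,u_3,\dots)$ for
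a universal smooth function $r$ of finitely many of the derivatives
$u_j:=\partial^ju(0)$. We make three observations.

\emph{(a) The function $r$ is a polynomial of weight $m+1$, where $u_j$ has
weight $j-1$.} Dilating by $\lambda^{-1}$ preserves $F$, and so multiplies
$\cG$ by $\lambda^{m+1}$. It has the same effect on $\Delta_\perp^kH$. Hence
\[
  r(\lambda u_2,\lambda^2u_3,\dots)=\lambda^{m+1}r(u_2,u_3,\dots)
  \qquad(\lambda>0).
\]
Differentiating $m+1$ times in $\lambda$ and letting $\lambda\to0$ proves the
claim.

\emph{(b) The function $r$ is odd.} This follows by reflecting in the tangent
plane.

\emph{(c) The function $r$ has no linear term.} Polarising \eqref{hyp} gives,
for all compactly supported $w$,
\[
  \frac{d}{ds}\Big|_{s=0}F(\Sigma_{tu+sw})
  =\frac{ct}{m}\int_{\R^m}w\cdot\Delta^{k+1}u\,dx+O(t^2).
\]
So the gradient along $\Sigma_{tu}$ is $\frac{ct}m\Delta^{k+1}u+O(t^2)$.
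Since $H=\frac tm\Delta u+O(t^2)$, the same is true of $c\,\Delta_\perp^kH$.
Thus $r(tu_2,tu_3,\dots)=O(t^2)$.

By (b) and (c), each monomial of $r$ has at least three factors. By (a), no
factor then has weight more than $m-1$, so only $u_2,\dots,u_m$ occur. The
argument of (a) also shows that $D^{j-2}\II(0)$ is $u_j$ plus a polynomial in
$u_2,\dots,u_{j-1}$ without constant term. Solving successively for the $u_j$
puts $\cR$ in the stated form.

A general metric in the conformal class is locally $\hat g=e^{2\Up}g$ with
$g$ flat. The invariance of $f\,dv$ gives
$\widehat{\cG}=e^{-(m+2)\Up}\cG$. We also have
\[
  \widehat H=e^{-2\Up}\big(H-(\operatorname{grad}\Up)^\perp\big),
\]
and $\widehat\Delta_\perp-e^{-2\Up}\Delta_\perp$ is a first order operator
whose coefficients depend on at most two derivatives of the immersion. Hence
\[
  \widehat\Delta_\perp^k\widehat H-e^{-(m+2)\Up}\Delta_\perp^kH
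\]
depends on at most $m+1$ derivatives of the immersion. By the flat case, so
does $\widehat{\cR}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
By Propositions~\ref{inv} and~\ref{graph}, the energy $\tce$ is conformally
invariant and satisfies the hypotheses of Lemma~\ref{reduce} with $c=-4$.
This proves Theorem~\ref{main}.

Now let $m=4$. By Proposition~\ref{compare}, $\ce$ is the integral of
\[
  f:=\tfrac12\tr(N\,P_4^\nabla N)-2\tr(K^2).
\]
Since $\nabla N$ is conformally invariant, so is $\tr(K^2)\,dv$, and hence so
are $f\,dv$ and $\ce$. On $\Sigma_{tu}$ we have $\nabla N=O(t)$, so that
$\tr(K^2)=O(t^4)$. Lemma~\ref{reduce} therefore applies with $c=-2$, which
proves Theorem~\ref{second}.
\end{proof}

\end{document}
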